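\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wG}{\widehat{G}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}

\title[Burniat surfaces in Calabi--Yau threefolds]{Burniat surfaces as ample divisors\\ in Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beauville asked whether the Burniat--Inoue surfaces with $p_g=0$ and $K^2=3,4,5$ occur as rigid ample divisors in Calabi--Yau $3$-folds. The case $K^2=3$ is known, and we settle the other two. For $K^2=4$ the answer is positive for both deformation types. In fact one Calabi--Yau $3$-fold contains surfaces of both types, and they are not homotopy equivalent. For $K^2=5$ the answer is negative, even if the $3$-fold is allowed canonical singularities. We also exhibit a Calabi--Yau $3$-fold with an ample line bundle of degree $5$ having a single section.
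\end{abstract}

\maketitle

\section{Introduction}

\noindent An ample line bundle on a Calabi--Yau $3$-fold $X$ may have only one section. If its zero locus $S$ is smooth, then $S$ is called a \emph{rigid ample surface}, and adjunction shows that $K_S$ is ample and $p_g(S)=0$. By Riemann--Roch $K_S^2=6-\frac12c_2(X)\cdot S$, so $K_S^2\leq 5$ unless $X$ is covered by a torus. Beauville drew attention to these surfaces in \cite{beauville}, where he gave examples with $K^2=1$ and $K^2=2$.

\noindent For the other three values he singled out the surfaces of Inoue \cite{inoue}, which have $p_g=0$, $K^2=3,4,5$ and fundamental group $Q_8\oplus\ZZ_2^{K^2-2}$, and asked whether they too lie in Calabi--Yau $3$-folds as ample divisors. Bauer and Catanese \cite{BC1} proved that these are the surfaces obtained earlier by Burniat as $\ZZ_2^2$-covers of the plane, and we call them Burniat surfaces. Those with $K^2=3$, and some of those with $K^2=4$, contain a $(-2)$-curve. For these the canonical class is not ample, so the question has to be asked of their deformations.

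\noindent Neves and Pignatelli \cite{NP} gave a positive answer for $K^2=3$, using a free quotient of a hypersurface in $(\PP^1)^4$. A second family of rigid ample surfaces with $K^2=3$ was found in \cite{BFNP}. As far as we know, the cases $K^2=4$ and $K^2=5$ have remained open.

\noindent The deformations in these two cases are completely described in \cite{BC2,BC3}. The Burniat surfaces with $K^2=5$ form a connected component of the moduli space, of dimension $3$. For $K^2=4$ there are two connected components. The first has dimension $2$ and consists of the \emph{non-nodal} Burniat surfaces. The second is irreducible of dimension $3$. It consists of the \emph{nodal} Burniat surfaces, which contain a $(-2)$-curve, and of their deformations, the \emph{extended} Burniat surfaces.

\smallskip
\noindent Our results complete the answer to Beauville's question. Every non-nodal Burniat surface with $K^2=4$ is a rigid ample surface in a Calabi--Yau $3$-fold (Theorem~\ref{thm:nonnodal}), and so is the general extended Burniat surface with $K^2=4$ (Theorem~\ref{thm:extended}). The same $3$-folds, with Hodge numbers $(h^{1,1},h^{1,2})=(1,3)$, serve for both components. It follows that the two kinds of surfaces have diffeomorphic universal covers but different homotopy types (Corollary~\ref{cor:homotopy}). In contrast, no Burniat surface with $K^2=5$ is an ample divisor in a Calabi--Yau $3$-fold (Theorem~\ref{thm:five}). The reason is not numerical: there is a Calabi--Yau $3$-fold with an ample line bundle $L$ such that $L^3=5$ and $h^0(L)=1$ (Proposition~\ref{prop:degfive}).

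\smallskip
\noindent We proceed as follows. We let $G=Q_8\oplus\ZZ_2^2$ act on an intersection of four diagonal quadrics in $\PP^7$ by signed permutations of the coordinates. As in \cite{beauville,BH,BFNP}, the action is free because no involution permutes the coordinates, so that the fixed loci are small enough to be avoided. Free actions on intersections of four quadrics were classified by Hua \cite{hua} and Braun \cite{braun}, and we claim no novelty for the $3$-folds. The point is to recognise their rigid divisors. We do this by enlarging $G$ to a group of order $128$, whose quotients are quartic del Pezzo surfaces, and reading off the branch data.

\noindent For $K^2=5$ we prove that $H^1(S,\Theta_S(-kK_S))=0$ for all $k\geq1$ and conclude by an argument of Fujita \cite{fujita}. Castelnuovo--Mumford regularity reduces the vanishing to $k=1,2$. These two cases are computed with the conic bundles on the quintic del Pezzo surface.

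\smallskip
\noindent We work over $\CC$. A Calabi--Yau $3$-fold is a smooth projective $3$-fold $X$ with $K_X\sim0$ and $H^1(\OO_X)=0$.

\section{Bidouble covers and Burniat surfaces}\label{sec:burniat}

A \emph{bidouble cover} is a finite Galois morphism $\pi\colon S\to Y$ of normal projective surfaces with group $\ZZ_2^2$. The inertia group of an irreducible branch curve is generated by an involution, which we call the \emph{colour} of the curve. The \emph{branch data} are the three divisors $D_1,D_2,D_3$ obtained by collecting the branch curves of each colour. Indices $r\in\{1,2,3\}$ are read modulo $3$.

\begin{lem}\label{lem:bidouble}
Let $\pi\colon S\to Y$ be a bidouble cover.
\begin{enumerate}
\item If $\Cl(Y)$ has no $2$-torsion, then $S$ is determined by the branch data.
\item If $S$ is smooth, then two distinct branch curves which meet have different colours.
\end{enumerate}
\end{lem}

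\begin{proof}
The field $\CC(S)$ is generated over $\CC(Y)$ by square roots of functions $f_r$ with $\operatorname{div}f_r\equiv D_{r+1}+D_{r+2}$ modulo $2$. If $\Cl(Y)$ has no $2$-torsion, this condition determines $f_r$ up to a square, which gives (1). The preimage of a branch curve is fixed pointwise by its colour. Since the fixed locus of an involution of a smooth surface is smooth, (2) follows.
\end{proof}

Let $P_1,P_2,P_3$ be the coordinate points of $\PP^2$, let $P_4=(1:1:1)$, and let $P_5=(b_1:b_2:b_3)\neq P_4$ with $b_1b_2b_3\neq0$. We denote by $Y$ the blow-up of $\PP^2$ at the first four or at all five of these points. We write $h$ for the class of a line, $E_i$ for the exceptional curves, and $L_{ij}$ for the strict transform of the line $P_iP_j$. The following descriptions are taken from \cite{BC1,BC2} and \cite[Section~1]{BC3}.

\subsection{Burniat surfaces with $K^2=5$}\ \newline
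Here $Y$ is the blow-up at $P_1,\dots,P_4$, and $S$ is the bidouble cover with branch data
\begin{equation}\label{eq:five}
D_r=L_{r,r+1}+L_{r4}+C_r+E_{r+2}.
\end{equation}
The curves $C_r\in|h-E_r|$ are irreducible, and are chosen so that $D=D_1+D_2+D_3$ has normal crossings. The surface $S$ is smooth, and $2K_S\sim\pi^*(-K_Y)$.

\subsection{Non-nodal Burniat surfaces with $K^2=4$}\ \newline
Here $Y$ is the blow-up at all five points, and $b_1,b_2,b_3$ are distinct. Then no three of the points are collinear, so $Y$ is a quartic del Pezzo surface. The branch data are
\begin{equation}\label{eq:nonnodal}
D_r=L_{r,r+1}+L_{r4}+L_{r5}+E_{r+2}.
\end{equation}
Again $D_1+D_2+D_3$ has normal crossings and $S$ is smooth.

\subsection{Extended Burniat surfaces with $K^2=4$}\ \newline
Here $P_1,P_4,P_5$ lie on a line. Its strict transform $N$ is the only $(-2)$-curve on $Y$, and contracting it gives a quartic del Pezzo surface $Y'$ with one node. Choose irreducible curves
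\[
C\in|h-E_1|,\qquad \Gamma\in|2h-E_2-E_3-E_4-E_5|.
\]
An extended Burniat surface is the minimal model of the bidouble cover of $Y$ with branch data
\begin{equation}\label{eq:extended}
\begin{aligned}
D_1&=C+L_{12}+E_3,\qquad D_2=\Gamma+L_{24}+L_{25},\\
D_3&=L_{13}+L_{34}+L_{35}+E_2+N.
\end{aligned}
\end{equation}
These surfaces form an irreducible subset of dimension $3$ of the moduli space \cite{BC3}. Note that $\Cl(Y')=\Pic(Y)/\ZZ N$ is torsion free.

\section{Calabi--Yau threefolds with fundamental group $Q_8\oplus\ZZ_2^2$}

\subsection{The groups}\ \newline
Let $V=Q_8/\{\pm1\}$. We label its elements $0,1,2,3$, these being the classes of $1,i,j,k$, and we write $\bar g$ for the class of $g\in Q_8$. The character group is $V^\vee=\{\chi_0,\chi_1,\chi_2,\chi_3\}$, where $\chi_0$ is trivial and $\ker\chi_r=\{0,r\}$ for $r=1,2,3$.

Take coordinates $(x_v,y_v)_{v\in V}$ on $\PP^7$. For $g\in Q_8$, let $\rho(g)$ be the linear map which multiplies the quaternion $x_0+x_1i+x_2j+x_3k$ on the left by $g$, and which permutes the $y_v$ according to the translation of $V$ by $\bar g$. For $\chi,\psi\in V^\vee$ put
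\[
d(\chi,\psi)\colon\quad x_v\mapsto\chi(v)x_v,\qquad y_v\mapsto\psi(v)y_v .
\]
Set $z=\rho(-1)$, so that $z(x,y)=(-x,y)$. Conjugation by $\rho(g)$ multiplies the two blocks of $d(\chi,\psi)$ by $\chi(\bar g)$ and $\psi(\bar g)$. Hence in $\PGL(8)$ we have
\begin{equation}\label{eq:comm}
\rho(g)^{-1}d(\chi,\psi)\rho(g)=
\begin{cases}
d(\chi,\psi)&\text{if }\chi\psi(\bar g)=1,\\
z\,d(\chi,\psi)&\text{if }\chi\psi(\bar g)=-1.
\end{cases}
\end{equation}
The elements $\theta=\rho(g)d(\chi,\psi)$ therefore form a subgroup $\wG\subset\PGL(8)$ of order $128$. It has two homomorphisms
\[
\wG\to V,\quad\theta\mapsto\bar\theta:=\bar g,\qquad\qquad
\kappa\colon\wG\to V^\vee,\quad\theta\mapsto\chi\psi .
\]
We define $G=\ker\kappa$. By \eqref{eq:comm}, $G\simeq Q_8\oplus\ZZ_2^2$.

\begin{lem}\label{lem:free}
Let $W\subset\PP^7$ be the set of points with at most three vanishing coordinates.
\begin{enumerate}
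\item $G$ acts freely on $W$.
\item If $\theta\in\wG$ has a fixed point in $W$ and $\bar\theta=r\neq0$, then $\kappa(\theta)\in\{\chi_{r+1},\chi_{r+2}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The involutions of $G$ are the nontrivial elements $\rho(\pm1)d(\chi,\chi)$. Each of them changes the sign of exactly four coordinates, so it has no fixed point in $W$. As $G$ is a $2$-group, this proves (1). If $\bar\theta=r\neq 0$ and $\kappa(\theta)\in\{\chi_0,\chi_r\}$, then \eqref{eq:comm} gives $\theta^2=\rho(g)^2=z$. So (2) follows from (1).
\end{proof}

\subsection{The threefolds}\ \newline
Given $a=(a_0,a_1,a_2,a_3)$, consider the eight linear forms
\[
\ell_v=\sum_{r=0}^3\chi_r(v)a_ru_r,\qquad m_v=\sum_{r=0}^3\chi_r(v)u_r\qquad(v\in V)
\]
in the variables $u_0,\dots,u_3$. We say that $a$ is \emph{good} if any four of them are linearly independent. Now substitute $u_r=\frac14\sum_v\chi_r(v)y_v^2$, so that $m_v=y_v^2$, and define
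\[
\wX_a=\{x_v^2=\ell_v\text{ for all }v\in V\}\subset\PP^7 .
\]
An element $\theta\in\wG$ permutes the $x_v^2$ and the $y_v^2$ by the same translation, and it multiplies $u_r$ by $\chi_r(\bar\theta)$. Thus $\wX_a$ is $\wG$-invariant. We put $X_a=\wX_a/G$.

\begin{lem}\label{lem:good}
Assume that $a_1^2,a_2^2,a_3^2$ are distinct and nonzero. Then any three of the eight forms are independent modulo $u_0$, and $a$ is good for all but finitely many $a_0$.
\end{lem}

\begin{proof}
We first work modulo $u_0$. Any three of the $m_v$ are independent, and $\sum m_v=0$. The same holds for the $\ell_v$. For $v\neq w$ there is an $r$ such that
\begin{equation}\label{eq:pairs}
m_v+m_w=\pm2u_r,\qquad m_v-m_w=\pm2(u_{r+1}\pm u_{r+2}).
\end{equation}
At the common zero of $m_v$ and $m_w$, each $\ell_{v'}$ therefore equals $\pm(a_{r+1}\pm a_{r+2})u_{r+1}$, which is not zero. The same argument applies with the two sets of forms exchanged. This proves the first claim.

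Any four of the forms thus satisfy a unique relation modulo $u_0$, and all its coefficients are nonzero. Let $c$ be the sum of the coefficients of the forms $\ell_v$, and $c'$ that of the forms $m_v$. The four forms are independent if and only if $ca_0+c'\neq0$, so we must exclude $c=c'=0$. This is clear if all four forms, or exactly three of them, belong to the same set. In the remaining case, $c=c'=0$ would make some $\ell_v-\ell_{w}$ proportional to some $m_{v'}-m_{w'}$. By \eqref{eq:pairs} two of the $a_r^2$ would then coincide.
\end{proof}

In particular a general $a$ is good.

\begin{prop}\label{prop:cy}
If $a$ is good, then $X_a$ is a Calabi--Yau $3$-fold with fundamental group $G$ and $(h^{1,1},h^{1,2})=(1,3)$.
\end{prop}

\begin{proof}
The morphism $(u_0:\dots:u_3)\colon\wX_a\to\PP^3$ is obtained by extracting square roots of the eight forms. Their zero loci have normal crossings, so $\wX_a$ is a smooth intersection of four quadrics, and it is contained in $W$. It is simply connected, with trivial canonical bundle, $h^{1,0}=h^{2,0}=0$, $h^{1,1}=1$ and Euler number $-128$. By Lemma~\ref{lem:free} the action of $G$ is free. Hence $\chi(\OO_{X_a})=0$, which forces $h^{3,0}(X_a)=1$ and $K_{X_a}\sim 0$. Finally $h^{1,1}(X_a)=1$ and the Euler number of $X_a$ is $-4$.
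\end{proof}

\section{Surfaces with $K^2=4$}

We study the two surfaces
\[
\wS_a=\wX_a\cap\{u_0=0\},\qquad \wS'_a=\wX_a\cap\{y_0y_1=y_2y_3\}.
\]
Both are $\wG$-invariant. For $a$ good, their quotients $S_a=\wS_a/G$ and $S_a'=\wS_a'/G$ are numerically equivalent ample divisors in $X_a$. The group $\wG/G$ acts on them. We identify it with $V^\vee$ through $\kappa$, so that the colours will be $\chi_1,\chi_2,\chi_3$.

A smooth ample divisor $S$ with $p_g(S)=0$ in a Calabi--Yau $3$-fold $X$ is automatically rigid, by the exact sequence $0\to\OO_X\to\OO_X(S)\to\OO_S(K_S)\to0$. So our task is to identify $S_a$ and $S'_a$.

\subsection{The non-nodal component}\ \newline
Let $Y$ be the quartic del Pezzo surface of \eqref{eq:nonnodal}. The twelve branch curves form three quadrangles
\[
\Sigma_r=E_r+L_{r4}+L_{r+1,r+2}+L_{r5}\qquad(r=1,2,3),
\]
whose sides are listed in cyclic order. Consider the symmetric quadratic form
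\[
\Phi(U_1,U_2,U_3)=(U_3-U_1-U_2)^2-4U_1U_2 .
\]

\begin{lem}\label{lem:dp4}
There is a basis $U_1,U_2,U_3,p,q$ of $H^0(Y,-K_Y)$ such that $U_r$ has divisor $\Sigma_r$ and $Y\subset\PP^4$ has equations
\begin{equation}\label{eq:dp4}
p^2=\Phi(b_1U_1,b_2U_2,b_3U_3),\qquad q^2=\Phi(U_1,U_2,U_3).
\end{equation}
The involution $p\mapsto-p$ exchanges the two pairs of opposite sides of each $\Sigma_r$.
\end{lem}

\begin{proof}
In the coordinates $w_1,w_2,w_3$ of $\PP^2$, put
\[
\alpha_r=w_{r+1}-w_{r+2},\quad
\gamma_r=\frac{w_{r+1}}{b_{r+1}}-\frac{w_{r+2}}{b_{r+2}},\quad
\beta_r=\frac{w_r\gamma_r}{b_r},\quad \delta_r=w_r\alpha_r .
\]
We regard these as sections of $h-E_4$, $h-E_5$, $-K_Y-(h-E_4)$ and $-K_Y-(h-E_5)$ respectively. Their divisors are then, in the same order,
\[
E_r+L_{r4},\qquad E_r+L_{r5},\qquad L_{r+1,r+2}+L_{r5},\qquad L_{r+1,r+2}+L_{r4}.
\]
Each of the four triples has sum zero. Define
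\[
U_r=\alpha_r\beta_r=\gamma_r\delta_r/b_r,\qquad
p=\gamma_1\delta_2-\gamma_2\delta_1,\qquad q=\alpha_1\beta_2-\alpha_2\beta_1 .
\]
Then $U_r$ has divisor $\Sigma_r$. From $U_3-U_1-U_2=\alpha_1\beta_2+\alpha_2\beta_1$ we get the second relation in \eqref{eq:dp4}, and the first is obtained in the same way.

Where $\alpha_1=0$ we have $q=U_2-U_3$, and where $\beta_1=0$ we have $q=U_3-U_2$. Similar formulas hold for $p$. So on the sides of $\Sigma_1$
\begin{equation}\label{eq:sides}
p=\pm(b_2U_2-b_3U_3),\qquad q=\pm(U_2-U_3),
\end{equation}
with signs $(+,+)$, $(-,+)$, $(-,-)$, $(+,-)$ in cyclic order. The quadrangles $\Sigma_2$ and $\Sigma_3$ are described likewise, because $p$ and $q$ are unchanged by cyclic permutations of the indices.

The three quadrangles have no common point, so $U_2$ and $U_3$ are independent on each side of $\Sigma_1$. Restricting a linear relation among our five sections to the four sides, we see from \eqref{eq:sides} that it cannot involve $U_2,U_3,p,q$. Hence the five sections form a basis. The surface $Y\subset\PP^4$ is the base locus of a pencil of quadrics, so \eqref{eq:dp4} defines it. The last assertion follows from \eqref{eq:sides}.
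\end{proof}

\begin{thm}\label{thm:nonnodal}
Every non-nodal Burniat surface with $K^2=4$ is isomorphic to $S_a$ for some good $a$. In particular it is a rigid ample surface in a Calabi--Yau $3$-fold.
\end{thm}

\begin{proof}
Let the surface correspond to $(b_1,b_2,b_3)$. Choose $a_r$ with $a_r^2=b_r$ for $r=1,2,3$, and then $a_0$ such that $a$ is good. By Lemma~\ref{lem:good} the eight lines $\ell_v=0$, $m_v=0$ in the plane $u_0=0$ have normal crossings. Hence $\wS_a$ is a smooth intersection of five quadrics. Being connected, it is irreducible. It spans $\PP^7$, so $\wG$ acts faithfully on it.

For $u_0=0$ one has $\prod_v m_v=\Phi(u_1^2,u_2^2,u_3^2)$ and $\prod_v\ell_v=\Phi(b_1u_1^2,b_2u_2^2,b_3u_3^2)$. Thus the quartics
\[
U_r=u_r^2,\qquad p=x_0x_1x_2x_3,\qquad q=y_0y_1y_2y_3
\]
define a finite morphism $\varphi\colon\wS_a\to Y$. They are invariant under $\rho(g)$ and $d(\chi,\psi)$, since these maps change an even number of signs in each block. Over the plane with coordinates $U_1,U_2,U_3$, the surface $\wS_a$ has degree $2^7\cdot4$ and $Y$ has degree $4$. So $\deg\varphi=128$ and $Y=\wS_a/\wG$. We obtain a bidouble cover $S_a\to Y$.

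The map from $\wS_a$ to the same plane is branched along the three lines $U_r=0$ and the two conics $\Phi(U_1,U_2,U_3)=0$, $\Phi(b_1U_1,b_2U_2,b_3U_3)=0$, always with ramification index $2$. The map from $Y$ is branched along the two conics only, with index $2$. Since $\wS_a\to S_a$ is \'etale, the branch divisor of $S_a\to Y$ is $\Sigma_1+\Sigma_2+\Sigma_3$.

It remains to find the colours. Let $\theta\in\wG$ generate the inertia group of a curve lying over a side of $\Sigma_r$. No coordinate of $\PP^7$ vanishes identically on this curve, so $\theta$ is not diagonal. That is, $\bar\theta\neq0$. As $\theta$ fixes the line $u_0=u_r=0$ pointwise, $\bar\theta=r$. By Lemma~\ref{lem:free}(2) the sides of $\Sigma_r$ have colour $\chi_{r+1}$ or $\chi_{r+2}$, and by Lemma~\ref{lem:bidouble}(2) these colours alternate.

Let $\chi_{\sigma(r)}$ be the common colour of $E_r$ and $L_{r+1,r+2}$. Then $\sigma(r)\neq r$. Moreover $E_r$ meets $L_{r,r+1}$ and $L_{r,r+2}$, so $\sigma$ is injective. Therefore $\sigma$ is a $3$-cycle. By Lemma~\ref{lem:dp4}, composing $\varphi$ with $p\mapsto-p$ replaces $\sigma$ by its inverse, so we may assume $\sigma(r)=r-1$. The curves of colour $\chi_{r+1}$ are now $L_{r4}$, $L_{r5}$, $E_{r+2}$ and $L_{r,r+1}$. These are the branch data \eqref{eq:nonnodal}, and Lemma~\ref{lem:bidouble}(1) concludes the proof.
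\end{proof}

\subsection{The nodal component}\ \newline
We parametrize the quadric surface $y_0y_1=y_2y_3$ by
\[
(y_0,y_1,y_2,y_3)=(\lambda\mu,\ \lambda'\mu',\ \lambda\mu',\ \lambda'\mu),
\]
and we put
\[
s=\frac{\lambda^2-\lambda'^2}{\lambda^2+\lambda'^2},\qquad
t=\frac{\mu^2-\mu'^2}{\mu^2+\mu'^2},\qquad \xi=s^2,\qquad\eta=t^2 .
\]
Then $(u_0:u_1:u_2:u_3)=(1:st:s:t)$. An element $\theta\in\wG$ with $\bar\theta=3$ acts by $(s,t)\mapsto(-s,t)$, and one with $\bar\theta=2$ acts by $(s,t)\mapsto(s,-t)$. The forms $\ell_v$ become the four transforms of
\begin{equation}\label{eq:moebius}
\ell_0=a_0+a_1st+a_2s+a_3t
\end{equation}
under these sign changes. Their product is a polynomial $R_a(\xi,\eta)$ of bidegree $(2,2)$.

\begin{lem}\label{lem:smooth}
For general $a$ the surface $\wS'_a$ is smooth and irreducible.
\end{lem}

\begin{proof}
The map $(s,t)\colon\wS'_a\to\PP^1\times\PP^1$ is locally obtained by extracting square roots of the equations of the eight curves $\ell_v=0$, $s=\pm1$, $t=\pm1$. We show that these have normal crossings.

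Assume that all $a_r$ are nonzero and that $a_0a_1\neq a_2a_3$. The curves $\ell_v=0$ are then irreducible of type $(1,1)$. The curve $\ell_0=0$ meets $\ell_3=0$ at $(0,-a_0/a_3)$ and $(\infty,-a_2/a_1)$. It meets $\ell_2=0$ at $(-a_0/a_2,0)$ and $(-a_3/a_1,\infty)$. It meets $\ell_1=0$ at two points with $s^2=a_0a_3/a_1a_2$ and $t^2=a_0a_2/a_1a_3$. These six points are distinct. By symmetry, the four curves meet transversally and have no triple point. For general $a$ none of their intersection points has a coordinate equal to $\pm1$, and none of the curves passes through $(\pm1,\pm1)$. Hence $\wS'_a$ is smooth. It is connected, being a complete intersection.
\end{proof}

\begin{lem}\label{lem:nodaldp4}
Let $Y',C,\Gamma$ be as in \eqref{eq:extended}. For some $a\in\PP^3$, the surface $Y'$ is the double cover of $\PP^1\times\PP^1$ branched along $R_a(\xi,\eta)=0$, with the following fibres:
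\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 &0&\infty&1\\ \hline
\xi&L_{12}+E_2&L_{13}+E_3&C\\
\eta&L_{24}+L_{35}&L_{25}+L_{34}&\Gamma
\end{array}
\]
\end{lem}

\begin{proof}
The pencils $|C|$ and $|\Gamma|$ are free, with $C+\Gamma\sim-K_Y$ and $C\cdot\Gamma=2$. They therefore define a finite double cover $Y'\to\PP^1\times\PP^1$, branched along a curve $R$ of type $(2,2)$. We choose the coordinates $\xi,\eta$ according to the table. The only singularity of $Y'$ is a node, so the same is true of $R$. Hence $R$ is irreducible and rational.

Each of the four reducible fibres in the table avoids the node and has two components meeting in one point. So it lies over a line tangent to $R$ at a smooth point. On the normalization of $R$, the function $\xi$ thus has degree $2$, a double zero and a double pole. Hence $\xi=s^2$ for a coordinate $s$ on this rational curve, and similarly $\eta=t^2$ for another coordinate $t$. The two coordinates satisfy a relation $\ell_0=0$ of the form \eqref{eq:moebius}. The corresponding polynomial $R_a$ vanishes on $R$ and has the same bidegree, so it defines $R$.
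\end{proof}

\begin{thm}\label{thm:extended}
For general $a$ the surface $S'_a$ is an extended Burniat surface with $K^2=4$, and the general extended Burniat surface with $K^2=4$ arises in this way. In particular it is a rigid ample surface in a Calabi--Yau $3$-fold.
\end{thm}

\begin{proof}
Let $Y',C,\Gamma$ and $a$ be as in Lemma~\ref{lem:nodaldp4}. Consider the colourings of the ten curves in the table which satisfy:
\begin{itemize}
\item[(i)] $C$ has colour $\chi_2$, and $\Gamma$ has colour $\chi_3$;
\item[(ii)] the curves over $\xi=0,\infty$ have colour $\chi_1$ or $\chi_2$, and those over $\eta=0,\infty$ have colour $\chi_1$ or $\chi_3$;
\item[(iii)] curves which meet have different colours.
\end{itemize}
After applying the covering involution of $Y'$ if necessary, $E_2$ has colour $\chi_1$. The curves $L_{24}$ and $L_{25}$ meet $E_2$, so they have colour $\chi_3$. Then $L_{35}$ and $L_{34}$ have colour $\chi_1$. Since $E_3$ meets $L_{34}$, it has colour $\chi_2$. Finally $L_{13}$ has colour $\chi_1$ and $L_{12}$ has colour $\chi_2$. So, up to the covering involution, the only such colouring is the image in $Y'$ of \eqref{eq:extended}.

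This shows that $a$ determines the extended Burniat surface. Since these surfaces have three moduli, the points $a$ given by Lemma~\ref{lem:nodaldp4} fill a dense constructible subset of $\PP^3$, and a general surface gives a general $a$. We may thus assume that $a$ is good and satisfies Lemma~\ref{lem:smooth}.

The map $(\xi,\eta)\colon\wS'_a\to\PP^1\times\PP^1$ is finite, $\wG$-invariant and of degree $16\cdot4\cdot4=256$. The function $x_0x_1x_2x_3/u_0^2$ is a $\wG$-invariant square root of $R_a$. As $\wG$ acts faithfully, it follows that $\wS'_a/\wG=Y'$, and we get a bidouble cover $S'_a\to Y'$. The map $(\xi,\eta)$ is branched, with index $2$, along $R_a=0$ and along the six lines $\xi=0,1,\infty$ and $\eta=0,1,\infty$. So the branch curves of $S'_a\to Y'$ are the ten curves in the table.

The locus $\lambda=0$ lies over $C$. On it $y_0=y_2=0$, so it is fixed by $z\,d(\chi_0,\chi_2)$. Similarly the locus $\mu=0$ lies over $\Gamma$ and is fixed by $z\,d(\chi_0,\chi_3)$. This gives (i). As in the proof of Theorem~\ref{thm:nonnodal}, an element $\theta$ generating the inertia group of a curve over $\xi=0$ or $\xi=\infty$ has $\bar\theta=3$. Over $\eta=0$ or $\eta=\infty$ it has $\bar\theta=2$. So (ii) follows from Lemma~\ref{lem:free}(2), while (iii) is Lemma~\ref{lem:bidouble}(2).

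By Lemma~\ref{lem:bidouble}(1), the surface $S'_a$ is birational to the given extended Burniat surface. Both are minimal of general type, so they are isomorphic.
\end{proof}

Having the two kinds of surfaces in one $3$-fold makes it easy to compare their topology.

\begin{cor}\label{cor:homotopy}
Let $S$ be a non-nodal Burniat surface with $K^2=4$, and let $S'$ be a nodal or extended one. The universal covers of $S$ and $S'$ are both diffeomorphic to a smooth intersection of five quadrics in $\PP^7$. However, $S$ and $S'$ are not homotopy equivalent.
\end{cor}

\begin{proof}
Surfaces in the same connected component of the moduli space are diffeomorphic. So we may take $S=S_a$ and $S'=S'_a$ with $a$ general, and the first claim is clear.

The centre $Z\simeq\ZZ_2^3$ of $G$ lifts to the linear group $\{\rho(\pm1)d(\chi,\chi)\}$. Hence $\OO(1)$ descends to a line bundle $M$ on $X'=\wX_a/Z$, and
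\[
H^2(X',\ZZ)=\Pic(X')=\ZZ M\oplus\Hom(Z,\CC^*).
\]
The quadric $u_0$ is invariant under this linear group, whereas $y_0y_1-y_2y_3$ transforms by a nontrivial character $\varepsilon$. By adjunction, the canonical classes of $\wS_a/Z$ and $\wS'_a/Z$ are the restrictions of $2M$ and $2M+\varepsilon$. So $\wS_a/Z$ is spin. The class $\varepsilon$ is not divisible by $2$, so it is nonzero in $H^2(X',\ZZ_2)$. By the Lefschetz hyperplane theorem it remains nonzero on $\wS'_a/Z$, which is therefore not spin.

A homotopy equivalence between $S$ and $S'$ would lift to the covers corresponding to the centres of the fundamental groups. This is impossible, because Stiefel--Whitney classes of closed manifolds are homotopy invariant.
\end{proof}

\section{Surfaces with $K^2=5$}

In this section $\pi\colon S\to Y$ is a Burniat surface with branch data \eqref{eq:five}. We have $D_r\sim-K_Y-2E_r+2E_{r+2}$, and therefore
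\[
D_{r+1}+D_{r+2}\sim2M_r,\qquad\text{where }M_r=-K_Y+E_r-E_{r+2}.
\]
We use the standard decompositions for a smooth bidouble cover (\cite[Section~2]{catanese}, \cite[Section~4]{pardini}):
\begin{equation}\label{eq:push}
\begin{aligned}
\pi_*\Omega^1_S&=\Omega^1_Y\oplus\bigoplus_r\Omega^1_Y(\log(D-D_r))(-M_r),\\
\pi_*\bigl(\Omega^1_S(K_S)\bigr)&=\Omega^1_Y(\log D)(K_Y)\oplus\bigoplus_r\Omega^1_Y(\log D_r)(K_Y+M_r).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:conic}
Let $f\colon Y\to\PP^1$ be a conic bundle with fibre $F$, and let $B=B'+B''$ be a reduced normal crossing divisor. Assume that $B'$ is contained in fibres and contains a component of every reducible fibre, and that $B''$ is a disjoint union of sections. Then there is an exact sequence
\[
0\to\OO_Y(B'-2F)\to\Omega^1_Y(\log B)\to\OO_Y(K_Y+B''+2F)\to0 .
\]
\end{lem}

\begin{proof}
The differential of $f$ maps $f^*\Omega^1_{\PP^1}\otimes\OO_Y(B')$ into $\Omega^1_Y(\log B)$. We claim that this map vanishes nowhere. Let $\tau$ be a local coordinate on $\PP^1$. At a smooth point of $f$ the image is generated by $d\tau$ or by $d\tau/\tau$, which is part of a local basis. At the node of a fibre we write $\tau=xy$, with $\{x=0\}\subset B'$. There the image is generated by $dx/x+dy/y$ if both branches lie in $B'$, and by $y\,dx/x+dy$ otherwise. This proves the claim. The quotient is then a line bundle, which is computed by taking determinants.
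\end{proof}

\begin{lem}\label{lem:23}
$H^1(S,\Omega^1_S(2K_S))=H^1(S,\Omega^1_S(3K_S))=0$.
\end{lem}

\begin{proof}
Since $2K_S\sim\pi^*(-K_Y)$, formula \eqref{eq:push} reduces the statement to the vanishing of $H^1$ for four kinds of sheaves on $Y$. By cyclic symmetry we may take $r=1$. A nef divisor on $Y$ has no higher cohomology, by Kodaira vanishing.

\smallskip
\noindent\emph{The sheaf $\Omega^1_Y(-K_Y)$.} This is a case of Bott vanishing \cite{totaro}, which we check directly. Apply Lemma~\ref{lem:conic} to $F=h-E_1$ and $B=B'=E_2+E_3+E_4$. It shows that $\Omega^1_Y(\log B)(-B-K_Y)$ is an extension of two line bundles, of classes
\[
h+E_1-E_2-E_3-E_4\qquad\text{and}\qquad 2h-2E_1-E_2-E_3-E_4 .
\]
Both have $h^0=h^2=\chi=0$, hence $h^1=0$. The quotient of $\Omega^1_Y(-K_Y)$ by this subsheaf is $\Omega^1_B(-K_Y)$. It has degree $-1$ on each component of $B$, so it has no cohomology either.

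\smallskip
\noindent\emph{The sheaf $\Omega^1_Y(\log(D_2+D_3))(E_3-E_1)$.} Take $F=h-E_3$. Then $D_2+D_3=B'+B''$, with
\[
B'=(L_{13}+E_1)+(L_{23}+E_2)+C_3+L_{34},\qquad B''=L_{24}+C_2 .
\]
After twisting by $E_3-E_1$, the two line bundles in Lemma~\ref{lem:conic} have classes $2h-E_1-E_3-E_4$ and $h-E_2$. Both are nef.

\smallskip
\noindent\emph{The sheaf $\Omega^1_Y(\log D)$.} The residue sequence gives an exact sequence
\[
\bigoplus_B H^0(\OO_B)\to H^1(\Omega^1_Y)\to H^1(\Omega^1_Y(\log D))\to\bigoplus_BH^1(\OO_B),
\]
where $B$ runs over the components of $D$. These are rational, so the last term is zero. Their classes generate $\Pic(Y)$, so the first map is surjective.

\smallskip
\noindent\emph{The sheaf $\Omega^1_Y(\log D_1)(M_1)$.} Take $F=h-E_1$ and $B=B'=D_1$. After twisting by $M_1$, the two line bundles in Lemma~\ref{lem:conic} have classes
\[
(h-E_2)+(h-E_4)+(2h-E_1-E_2-E_3-E_4)\qquad\text{and}\qquad2h-E_1-E_3 .
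\]
Again both are nef.
\end{proof}

\begin{prop}\label{prop:vanishing}
$H^1(S,\Theta_S(-kK_S))=0$ for every $k\geq1$.
\end{prop}

\begin{proof}
By Serre duality we must show that $H^1(\Omega^1_S(nK_S))=0$ for $n\geq2$. The divisor $2K_S\sim\pi^*(-K_Y)$ is ample and base point free. We have $H^2(\Omega^1_S)=0$ because $S$ is regular. We also have $H^2(\Omega^1_S(K_S))=H^0(\Theta_S)^\vee=0$ because $S$ is of general type. Together with Lemma~\ref{lem:23}, this says that $\Omega^1_S(4K_S)$ and $\Omega^1_S(5K_S)$ are $0$-regular with respect to $2K_S$. By Mumford's theorem \cite[Theorem~1.8.5]{laz} they are $j$-regular for all $j\geq0$. Hence $H^1(\Omega^1_S(nK_S))=0$ for $n=2+2j$ and for $n=3+2j$.
\end{proof}

We can now prove the negative part of the answer. The argument is that of \cite{fujita}. We include it because we allow singularities.

\begin{thm}\label{thm:five}
Let $S$ be a Burniat surface with $K^2=5$. Assume that $S$ is an ample Cartier divisor in a normal projective $3$-fold $X$, with normal bundle $\OO_S(K_S)$. Then $X$ is uniruled. In particular, $S$ is not an ample Cartier divisor in any projective $3$-fold with canonical singularities and trivial canonical class.
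\end{thm}

\begin{proof}
Since $S$ is a smooth Cartier divisor, $X$ is smooth along $S$. For $k\geq1$ consider the normal sequence
\[
0\to\Theta_S(-kK_S)\to\Theta_X(-kS)|_S\to\OO_S((1-k)K_S)\to0 .
\]
The last term has vanishing $H^1$, by the regularity of $S$ if $k=1$ and by Kodaira vanishing if $k>1$. So Proposition~\ref{prop:vanishing} gives
\[
H^1(\Theta_X(-kS)|_S)=0\ \text{ for all }k\geq1,\qquad H^0(\Theta_X(-S)|_S)\neq0 .
\]
Therefore $H^1(\Theta_X(-(k+1)S))\to H^1(\Theta_X(-kS))$ is surjective for all $k\geq1$. These groups vanish for $k\gg0$, because $\Theta_X$ is reflexive and so has depth at least $2$ at every closed point. Hence they vanish for all $k\geq1$. From $H^1(\Theta_X(-2S))=0$ we deduce that $H^0(\Theta_X(-S))\neq0$.

Thus $X$ carries a nonzero vector field vanishing on $S$, and the group of automorphisms of $X$ preserving $S$ has positive dimension. It is a linear algebraic group, since $S$ is ample. So it contains a copy of the additive or of the multiplicative group, whose orbits show that $X$ is uniruled.

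If $X$ has canonical singularities and $K_X\sim0$, then the normal bundle of $S$ is $\OO_S(K_S)$ by adjunction, but $X$ is not uniruled.
\end{proof}

We end by showing that the numerical invariants required in Theorem~\ref{thm:five} do occur on a Calabi--Yau $3$-fold.

\begin{prop}\label{prop:degfive}
There is a Calabi--Yau $3$-fold with an ample line bundle $L$ such that $L^3=5$ and $h^0(L)=1$.
\end{prop}

\begin{proof}
We use the intersection of four quadrics $T\subset\PP^7$ with $64$ nodes studied by Gross and Popescu. The following facts are in \cite[Section~6]{GP}, \cite[Theorem~1.1]{GPa} and \cite[Section~2]{BH}.

The variety $T$ has two small resolutions $T_1$ and $T_2$, related by a flop. Both are Calabi--Yau $3$-folds of Picard number $2$, fibred over $\PP^1$ in abelian surfaces. Let $H$ be the hyperplane class and $A$ a fibre of $T_1$. Then $H^3=H^2A=16$, and $A$ has degree $1$ on the exceptional curves. Index the coordinates $x_n$ of $\PP^7$ by $n\in\ZZ_8$. Let $\tau$ be the map $x_n\mapsto\zeta^{-n}x_n$, where $\zeta$ is a primitive eighth root of unity, and let $\nu$ be the permutation $n\mapsto5n+7$ of the coordinates. Then $\tau$ preserves every fibre of $T_1$. The maps $\tau$ and $\nu$ generate a subgroup $G_1\subset\PGL(8)$ of order $64$, which acts freely on $T_1$ and on $T_2$.

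The group $G_1$ fixes $H$, so it preserves the other boundary ray of the nef cone of $T_1$, and hence the fibration. It acts on the base through the cyclic group generated by $\nu$. We may therefore choose the fibre $A$ to be $G_1$-invariant. Let $A'\subset T_2$ be its strict transform. Next, all monomials in the $\nu$-orbit of $x_0^3x_1$ have the same $\tau$-eigenvalue, since $5\cdot1+4\cdot7\equiv1$ modulo $8$. Their sum defines a $G_1$-invariant quartic in $\PP^7$. It follows that $4H-A'$ is $G_1$-linearizable. So it descends to a line bundle $L$ on the Calabi--Yau $3$-fold $T_2/G_1$.

A general hyperplane section avoids the nodes. Hence on $T_2$ we have $H^2A'=16$, $HA'^2=0$ and $c_2\cdot H=64$. Write the fibre class of $T_2$ as $cH+c'A'$. Its square is zero, so $c(c+2c')=0$. The divisor $A'$ is effective and not nef, so $c\neq0$. Therefore $F=2H-A'$ is a positive multiple of the fibre class. Thus $F$ is nef, $F^2=0$ and $c_2\cdot F=0$.

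The class $4H-A'=2H+F$ is a sum of two independent nef classes, so it is ample. Moreover
\[
(2H+F)^3=8\cdot16+12\cdot16=320,\qquad c_2\cdot(2H+F)=128 .
\]
Dividing by $64$ we get $L^3=5$ and $c_2\cdot L=2$. By Riemann--Roch and Kodaira vanishing, $h^0(L)=\frac56+\frac2{12}=1$.
\end{proof}

\begin{remark}
We have not determined whether the unique member of $|L|$ is smooth. If it is, it is a surface of general type with $p_g=0$, $K^2=5$ and fundamental group $G_1\simeq\ZZ_8\rtimes\ZZ_8$.
\end{remark}

\end{document}
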